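# The Frontier Condition for Singular Symplectic Quotients in Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbit type decomposition of an infinite-dimensional symplectic quotient is known to be a stratification if the momentum map has a strong normal form with the approximation property. We show that both hypotheses can be replaced by an infinitesimal one. Under a finiteness assumption on the stabilizers, the connected components of the orbit type subsets form a stratification as soon as the Hessians of the momentum map satisfy an index bound. Neither a Darboux chart nor a uniform estimate on the symplectic form is needed. The index bound is optimal in every dimension. Without it, the frontier of the free part of a circle quotient can be an arbitrary closed subset of the fixed point stratum.

## 1 Introduction

The constraints of a classical field theory can often be written as a momentum map equation $J=\mu$ on an infinite-dimensional symplectic manifold. The physical degrees of freedom are then described by the quotient $\check M_\mu=J^{-1}(\mu)/G_\mu$, which is singular at configurations with additional symmetry. In finite dimensions, Sjamaar and Lerman [SL91] proved that the connected components of the orbit type subsets of $\check M_\mu$ are symplectic manifolds satisfying the frontier condition: a stratum that meets the closure of another one lies entirely in this closure. Their proof rests on the equivariant Darboux theorem.

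The symplectic forms of field theory are only weakly non-degenerate. For such forms, Darboux's theorem is false [Mar72] unless further conditions are imposed [Bam99]. Arms, Marsden and Moncrief [AMM81] obtained a conic description of the level sets in the presence of a compatible metric and complex structure. The general theory is due to Diez [Die19] and to Diez and Rudolph [DR24]; see [DR20] for cotangent bundles. It is based on a Marle–Guillemin–Sternberg (MGS) normal form of the momentum map alone. According to the Singular Reduction Theorem [Die19, Theorem 4.3.5], the orbit type subsets are symplectic manifolds whenever this normal form exists. The frontier condition is obtained there under two more hypotheses. The normal form has to be *strong*, which amounts to a Darboux chart in the symplectic normal directions. It also has to have the *approximation property*, which requires every smaller orbit type to occur near the given point.

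*In this paper, we show that these hypotheses cannot simply be omitted, and we replace them by a sharp condition on the Hessian of the momentum map.* The main results are as follows.

**Sections 2 and 3. Local models and regular zeros.** The problem is reduced to the zero set of a momentum map for a linear action of a compact group. Generators of finite rank are treated by Moser's method. Let $d$ be the number of remaining generators. If each corresponding Hessian has at least $d$ positive directions, then all regular zeros near the singular point lie in one connected component (Theorem 3.4).

**Section 4. Singular symplectic reduction.** Under this index condition, the quadratic cone determines which orbit types accumulate at a point, and each of them does so along a single branch (Theorem 4.2). This yields the stratification (Theorem 4.4). We also show that the conclusion of [Die19] holds without strongness, provided the approximation property is imposed on the quadratic cone.

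**Section 5. Failure of the frontier condition.** For every $d$, we construct a Hamiltonian $T^d$-manifold whose index is the largest possible value below $d$ and whose quotient violates the frontier condition (Theorem 5.1).

**Section 6. Application.** The index condition holds for phase spaces with an invariant polarization. It also holds in examples which admit no strong normal form.

Index bounds of this kind originate in geometric control theory, where they imply that a map is open at a critical point [AS96; AS04, Chapter 20]. The idea of parametrizing positive directions by covectors comes from Agrachev's work on quadratic maps, see [AL12]. Hessians of infinite index are used in a related way in [ABL17]. What is needed here in addition is control of the connected components of the zero set.

## 2 Local models

### 2.1 The setting

Manifolds are modeled on Fréchet spaces, and symplectic forms are weakly non-degenerate. Otherwise, we follow the conventions of [Die19]. Given an action on $X$, we write $X^K$, $X_K$ and $X_{(K)}$ for the sets of points whose stabilizer contains $K$, equals $K$ and is conjugate to $K$, respectively.

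Two facts are used without comment. For the actions considered here, the stabilizers of points near $x$ are subconjugate to that of $x$. Moreover, a compact Lie group is not conjugate to a proper subgroup of itself [Die19, Lemma A.2.1, Theorem A.2.4]. In particular, $X_K$ is open in $X^K$.

Our standing assumption is that of [Die19, Theorem 4.3.5].

**(A)** $M$ is a symplectic $G$-manifold with proper action and equivariant (possibly group-valued) momentum map $J$, and $G_\mu$ is a Lie subgroup of $G$. For every $m\in M_\mu=J^{-1}(\mu)$, the subspace $\mathfrak g.m$ is symplectically closed and $J$ has an MGS normal form at $m$.

**Definition 2.1** A *local model* $(H,E,U,\omega,F)$ consists of

- a smooth linear action of a compact Lie group $H$ on a Fréchet space $E$,
- an invariant convex open neighborhood $U$ of $0$,
- an invariant closed 2-form $\omega$ on $U$ with $\omega_0$ non-degenerate,
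- a smooth equivariant map $F\colon U\to\mathfrak h^*$ with $F(0)=0$,

such that the components $F^\xi$ of $F$ satisfy
$$\mathrm dF^\xi_x(v)=\omega_x(v,\xi.x),\qquad \xi\in\mathfrak h. \tag{2.1}$$
We put $Z=F^{-1}(0)$ and $Q^\xi(v)=\tfrac12\omega_0(v,\xi.v)$. ◇

The Taylor expansion of $F$ at $0$ starts with $Q$. By (2.1) and integration along a segment,
$$\xi.x=0\quad\Longrightarrow\quad \mathrm dF^\xi_x=0\ \text{ and }\ F^\xi(x)=0. \tag{2.2}$$
Symplectic subspaces and orthogonals in $E$ always refer to $\omega_0$.

An MGS normal form at $m$ identifies a $G_\mu$-slice with a neighborhood of $0$ in a $G_m$-module $E\oplus\mathrm{Coim}$. In a chart at $\mu$, the map $J$ becomes $(x_1,x_2)\mapsto(J_{\rm sing}(x_1,x_2),\hat Jx_2)$, where $J_{\rm sing}$ takes values in $\mathfrak g_m^*$ and $\hat J$ is a linear isomorphism. The map $F=J_{\rm sing}(\cdot,0)$ and the restricted symplectic form constitute a local model with $H=G_m$ [Die19, Definitions 4.2.18 and 4.2.20]. We call it the *local model at $m$*. If the normal form is strong, then $F=Q$.

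**Proposition 2.2** *Assume (A).*

*(i) The orbit type subsets of $\check M_\mu$ are locally closed symplectic manifolds, and their preimages are submanifolds of $M$.*

*(ii) Near the orbit of $m$, the set $M_\mu$ is equivariantly homeomorphic to $G_\mu\times_HZ$. Thus $Z/H$ is a neighborhood of $[m]$ in $\check M_\mu$.*

*(iii) For every $y\in Z$, the image of $\mathrm dF_y$ is the annihilator $\mathfrak h_y^\circ$.* ◇

*Proof.* For (i) and (ii), see [Die19, Theorem 4.3.5 and (4.3.6)]. By the normal form at $y$, the image of $\mathrm T_yJ$ has codimension $\dim\mathfrak g_y=\dim\mathfrak h_y$. By the normal form at $m$, this codimension is the corank of $\mathrm dF_y$, since $\mathrm T_yJ$ vanishes on $\mathfrak g_\mu.y$ and $\hat J$ is invertible. Now (iii) follows from (2.2). □

As in [Die19, Definition A.2.9], a *stratification* is a partition into locally closed manifolds with the following property: if $S\ne S'$ and $S\cap\overline{S'}\neq\emptyset$, then $S\subseteq\overline{S'}$ and $S'\cap\overline S=\emptyset$.

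### 2.2 Regular zeros

A zero of a smooth map $f$ into $\mathbb R^n$ is *regular* if the derivative of $f$ there is surjective. We use the Implicit Function Theorem for unknowns in a Banach space and parameters in a locally convex space [Glö06, Theorem 2.3]. It shows that the regular zeros form a submanifold.

More precisely, let $z$ be a regular zero and let $A$ be a subspace on which $\mathrm df_z$ is an isomorphism. Then there are a convex open neighborhood $O$ of $z$ and a smooth map $r\colon O\to f^{-1}(0)$ such that $r(x)\in x+A$, the map $\mathrm df_{r(x)}|_A$ is invertible, and $r(x)=x$ whenever $f(x)=0$. We call $r$ the *retraction along $A$*.

A vector is *finite* if its orbit spans a finite-dimensional space.

**Lemma 2.3** *In a local model, finite vectors are dense in $E^K$ for every closed subgroup $K\subseteq H$. Any finite set of finite vectors is contained in a finite-dimensional invariant symplectic subspace.* ◇

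*Proof.* Density follows from the Peter–Weyl theorem and averaging over $K$. Let $D_1$ be a finite-dimensional invariant subspace. By density and non-degeneracy, it lies in a finite-dimensional invariant subspace $D_2$ whose radical meets $D_1$ trivially. Take an invariant complement of this radical containing $D_1$. □

The next lemma is the familiar blow-up argument for regular zeros of a Hessian, cf. [AS04, Chapter 20].

**Lemma 2.4** *Let $u_0$ be a regular zero of $Q$, and let $\mathrm dQ_{u_0}$ be an isomorphism on $A$. There are a convex open neighborhood $P$ of $0$ in $U^H$, a number $s_0>0$ and a smooth map $u\colon P\times(-s_0,s_0)\to u_0+A$ with $u(0,0)=u_0$ such that, for $s\ne0$, the point $p+s\,u(p,s)$ is a zero of $F$ at which $\mathrm dF|_A$ is invertible.* ◇

*Proof.* By (2.2) and Taylor's formula, $F(p+su)=s^2\Phi(p,s,u)$ for $p\in U^H$, where $\Phi$ is smooth and $\Phi(0,0,\cdot)=Q$. Apply the Implicit Function Theorem to $\Phi$. □

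**Lemma 2.5** *If $\dim E<\infty$, then $F\circ\psi=Q$ for an equivariant local diffeomorphism $\psi$ fixing $0$. Moreover, $0$ has arbitrarily small open neighborhoods in which the regular zeros of $F$ form a connected, possibly empty, set.* ◇

*Proof.* The first claim follows from the equivariant Darboux theorem. For the second, we may assume that $H$ is connected, that $E$ is a unitary module and that $F=Q$. By the Kempf–Ness theorem [KN79; Sch89], $Q^{-1}(0)/H$ is homeomorphic to $E/\!\!/H_{\mathbb C}$. The regular zeros, that is, the zeros with finite stabilizer, correspond to the image of the stable points. The stable points form a Zariski open, and hence connected, subset of $E$. Thus the regular zeros form a connected manifold. Since this manifold is a cone, its intersection with every ball around $0$ is connected, too. □

### 2.3 Fixed point spaces

Let $K\subseteq H$ be a closed subgroup and put $L=\mathrm N_H(K)/K$. Then $\mathfrak l=(\mathfrak h/\mathfrak k)^K$ and $\mathfrak l^*=(\mathfrak k^\circ)^K$. By equivariance and (2.2), $F$ maps $U^K$ into $\mathfrak l^*$. Averaging shows that $\omega_0$ is non-degenerate on $E^K$. Hence $(L,E^K,U^K,\omega,F)$ is again a local model.

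Let $R(K)$ be its set of regular zeros. For the local model at a point of $M_\mu$, Proposition 2.2 (iii) and averaging over $K$ give
$$Z_K\subseteq R(K). \tag{2.3}$$
For a finite-dimensional $H$-invariant symplectic subspace $D$, let $R(K,D)\subseteq R(K)$ denote the set of regular zeros of $F\colon U\cap D^K\to\mathfrak l^*$.

**Lemma 2.6** *Let $\Sigma$ be a connected component of $R(K)$ with $\Sigma_K\neq\emptyset$. Then $\Sigma_K$ is path connected and dense in $\Sigma$. Moreover, for every connected set $\gamma\subseteq\Sigma\cap R(K,D_0)$, there is a subspace $D\supseteq D_0$ as above such that $\gamma$ lies in the closure of $\Sigma_K\cap D$.* ◇

*Proof.* Retractions along subspaces consisting of finite vectors preserve finite vectors. Hence finite vectors are dense in $R(K)$. Retracting a segment joins two finite vectors in the domain of such a retraction by a path in some $R(K,D)$. Since $\Sigma$ is connected, any two of its finite vectors therefore lie in one component $Y$ of $R(K,D)$, for every sufficiently large $D$. As $\Sigma_K$ is open in $\Sigma$, all claims follow once we show: *if $Y_K\ne\emptyset$, then $Y_K$ is dense in $Y$ and path connected.*

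Let $z\in Y$ have stabilizer $K'\supseteq K$, and put $L'=\mathrm N_H(K')/K'$. We have $\mathfrak l'^*\subseteq\mathfrak l^*$, and averaging over $K'$ shows that $\mathrm dF_z\colon D^{K'}\to\mathfrak l'^*$ is surjective. Denote its kernel by $T$. Near $z$, the set $Z\cap D_{(K')}=H\cdot(Z\cap D_{K'})$ is thus a manifold with tangent space $\mathfrak h.z+T$ at $z$. Its $K$-fixed point set is a manifold which agrees with $Y\cap D_{(K')}$ near $z$ and has tangent space $\mathfrak l.z+T$.

Since $z$ is regular, (2.2) gives $\dim\mathfrak l.z=\dim L$. Furthermore, $\mathfrak l.z\cap T=(\mathfrak h.z)^{K'}$ has dimension $\dim L'$. As $\dim Y=\dim D^K-\dim L$, the codimension of $Y\cap D_{(K')}$ in $Y$ at $z$ equals
$$\dim D^K-\dim D^{K'}-2\dim L+2\dim L'.$$
This number is even, because $D^K$ and $D^{K'}$ are symplectic.

Consequently, the orbit types divide $Y$ into countably many submanifolds of even codimension. The union $Y'$ of those of codimension zero is dense and path connected. The orbit type is locally constant on $Y'$, hence constant. Since $Y_K$ is open and non-empty, $Y'=Y_K$. □

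## 3 Regular zeros near a singular point

In this section, $(L,E,U,\omega,F)$ is an arbitrary local model and $R$ is its set of regular zeros.

### 3.1 The index condition

The generators of finite rank form an $\mathrm{Ad}_L$-invariant subspace
$$\mathfrak n=\{\xi\in\mathfrak l:\dim\xi.E<\infty\}.$$
Put $V=\mathfrak n.E$, $E_0=\{v\in E:\mathfrak n.v=0\}$ and $d=\dim\mathfrak l/\mathfrak n$. The space $V$ is invariant and finite-dimensional. The identity component $N$ of the kernel of the action on $E/V$ has Lie algebra $\mathfrak n$. Averaging over $N$ yields the invariant $\omega_0$-orthogonal decomposition $E=E_0\oplus V$.

**Definition 3.1** The $L$-module $E$ satisfies the *index condition* if, for every $\xi\in\mathfrak l\setminus\mathfrak n$, the quadratic form $Q^\xi$ is positive definite on some $d$-dimensional subspace of $E_0$. ◇

Replacing $\xi$ by $-\xi$ gives the same bound for the negative index. The condition depends only on the linear action and on $\omega_0$. It holds, in particular, if every $Q^\xi$ has either finite rank or infinite positive index.

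**Lemma 3.2** *There is an equivariant local diffeomorphism $\psi$ of $E$ at $0$, which fixes $E_0$ pointwise and has $\mathrm d\psi_0=\mathrm{id}$, such that*
$$F^\xi(\psi(e+v))=Q^\xi(v)\qquad\text{for }\xi\in\mathfrak n,\ e\in E_0,\ v\in V.$$
◇

*Proof.* Regard the restriction $\omega^e$ of $\omega$ to $e+V$ as an $N$-invariant closed form near $0\in V$. For small $(e,v)$ and $t\in[0,1]$, the form $\omega^e_t=(1-t)\omega_0+t\omega^e$ is non-degenerate on $V$. Let $\beta^e$ be the radial primitive of $\omega^e-\omega_0$, and define the vector field $X^e_t$ by $X^e_t\lrcorner\,\omega^e_t=-\beta^e$. It vanishes at $v=0$, and it does so to second order if $e=0$.

Apply the Implicit Function Theorem to the integral equation of the flow in $C([0,1],V)$. It shows that the time-one map $\psi_e$ and its inverse exist and depend smoothly on $(e,v)$ near $0$. Moser's argument gives $\psi_e^*\omega^e=\omega_0$. The construction is natural, so $\psi(e+v)=e+\psi_e(v)$ is $L$-equivariant. For $\xi\in\mathfrak n$, the functions $F^\xi(e+\psi_e(v))$ and $Q^\xi(v)$ of $v$ have the same differential by (2.1). Both vanish at $v=0$. □

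### 3.2 Continuation of zeros

Assume the index condition. Pulling back by $\psi$ and shrinking $U$, we pass to a local model with the same $Q$ in which $F^\xi(e+v)=Q^\xi(v)$ for all $\xi\in\mathfrak n$. Identify an invariant complement of $\mathfrak n$ in $\mathfrak l$, and its dual, with Euclidean $\mathbb R^d$. Write $F=(g,f)$, where $g$ takes values in $\mathfrak n^*$ and $f$ in $\mathbb R^d$, and let $q$ be the quadratic part of $f$. Note that
$$g\ \text{is invariant under translations by } E_0. \tag{3.1}$$

Suppose $d\geq1$. We first fix a finite-dimensional space in which the zeros will be moved. Every nonzero $\lambda\in\mathbb R^d$ has infinite rank on $E_0$. By Lemma 2.3 and compactness of $S^{d-1}$, there is a finite-dimensional invariant symplectic subspace $W_0\subseteq E_0$ on which each $q^\lambda$, $\lambda\in S^{d-1}$, has positive index at least $d$ and rank at least $2d+1$.

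There is also a finite-dimensional invariant symplectic subspace $W_1\subseteq E_0\cap W_0^\omega$ containing a vector $w_*$ with $\lambda.w_*\neq0$ for all $\lambda\ne0$. Indeed, if $\lambda$ annihilates the vector constructed so far, choose a finite vector in the symplectic complement of the previous subspaces which $\lambda$ does not annihilate, and add it. This lowers the dimension of the annihilator in $\mathbb R^d$.

Give $W=W_0\oplus W_1$ a Euclidean norm with $|w_*|=1$. On $W_0$, write $q^\lambda(u)=\langle B_\lambda u,u\rangle$ with $B_\lambda$ symmetric. Choose $\delta>0$ such that each $B_\lambda$, $\lambda\in S^{d-1}$, has at least $d$ eigenvalues greater than $\delta$. Consider the compact set
$$\Delta=\{\tau u+(1-\tau)w_*:\ \tau\in[0,1],\ u\in W_0,\ |u|=1,\ |q(u)|\ge\delta\}.$$
Every zero of $q|_W$ in $\Delta$ is regular. Indeed, there is no zero with $\tau=1$, and for $\tau<1$ the differential of $q^\lambda$ restricts on $W_1$ to $(1-\tau)\,\omega_0(\cdot,\lambda.w_*)\neq0$.

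Put $D=W\oplus V$, and let $\Omega\subseteq D$ be a neighborhood of $0$ as in Lemma 2.5 for $F|_D$. Choose $\rho>0$ and an open neighborhood $U_1$ of $0$ in $E$ so small that the following holds.

(a) Every $z\in U_1+\{w\in W:|w|\le2\rho\}$ lies in $U$. For these $z$, we have $|\tfrac12\operatorname{Hess}_zf(u,u)-q(u)|\le\delta|u|^2$ on $W_0$, and $\operatorname{Hess}_zf^\lambda|_{W_0}$ has rank at least $2d+1$ for all $\lambda\in S^{d-1}$.

(b) We have $\rho\Delta\subseteq\Omega$, and every zero of $f|_W$ in $\rho\Delta$ is regular.

Condition (b) can be achieved because $\rho^{-2}f(\rho\,\cdot)\to q$ in $C^1$ on compact subsets of $W$.

**Proposition 3.3** *For every $y\in R\cap U_1$, the connected component of $y$ in $R$ meets every neighborhood of the compact set $y+\rho\Delta$.* ◇

*Proof.* Let $O\subseteq U_1$ be a small open neighborhood of $y$ on which $F$ is a submersion and such that $O\cap Z$ lies in the component of $y$. Let $\mathbb B\subset\mathbb R^d$ be the closed unit ball. A local section of $F$ yields $\varepsilon>0$ and a smooth map $x\colon\mathbb B\to O$ with
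$$g(x(\lambda))=0,\qquad f(x(\lambda))=\varepsilon\lambda .$$

*Step 1: Moving the boundary sphere.* For $\lambda\in S^{d-1}$, let $\ell(\lambda)\in W_0$ be the gradient of $f^\lambda$ along $W_0$ at $x(\lambda)$. Let $\Lambda_\lambda$ be the sum of the eigenspaces of $B_\lambda$ with eigenvalue at most $\delta$. Choosing a spectral gap slightly above $\delta$, we see that, locally in $\lambda$, the spaces $\Lambda_\lambda$ lie in a smooth subbundle of $S^{d-1}\times W_0$ of codimension at least $d$. Its total space has dimension less than $\dim W_0$. Hence almost every $a\in W_0$ satisfies $\ell(\lambda)+a\notin\Lambda_\lambda$ for all $\lambda$.

Fix such an $a$ with $\rho|a|<\varepsilon$. Let $u(\lambda)$ be the unit vector in the direction of
$$(B_\lambda-\delta)_+\,(\ell(\lambda)+a),$$
where the subscript denotes the positive part of a symmetric operator. Then $u$ is continuous, $q^\lambda(u(\lambda))>\delta$ and $\langle\ell(\lambda),u(\lambda)\rangle\ge-|a|$. By (a) and Taylor's formula,
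$$f^\lambda\big(x(\lambda)+t\,u(\lambda)\big)\ \ge\ \varepsilon-\rho|a|+t^2\big(q^\lambda(u(\lambda))-\delta\big)\ >\ 0 \tag{3.2}$$
for $\lambda\in S^{d-1}$ and $0\le t\le\rho$.

*Step 2: General position.* Extend $u$ to a continuous map $\mathbb B\to\Delta$ by $u(\tau\lambda)=\tau u(\lambda)+(1-\tau)w_*$. Let $\tilde u\colon\mathbb B\to W$ be a smooth uniform approximation of $u$. For small $b\in W_0$, put
$$\Gamma(\lambda,t)=x(\lambda)+b+t\,\tilde u(\lambda),\qquad(\lambda,t)\in\mathbb B\times[0,\rho].$$
If the approximation is good and $b$ is small, then $\Gamma(\mathbb B,0)\subseteq O$ and, by (3.2), $\langle f(\Gamma(\lambda,t)),\lambda\rangle>0$ for $|\lambda|=1$.

Consider the equation $\mathrm df^\nu_{\Gamma(\lambda,t)}|_{W_0}=0$ in the variables $(\lambda,t,\nu,b)$, where $\nu\in S^{d-1}$. By (a), its derivative with respect to $b$ has rank at least $2d+1$, whereas $(\lambda,t,\nu)$ ranges over a set of dimension $2d$. The solutions are therefore covered by countably many manifolds of dimension less than $\dim W_0$. So we can choose $b$ such that $\mathrm df|_{W_0}$ is surjective at every point of the image of $\Gamma$.

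*Step 3: Degree.* The maps $f\circ\Gamma(\cdot,t)$ have no zero on $\partial\mathbb B$ and have degree one. By the Leray–Schauder continuation theorem [LS34], the zero set of $f\circ\Gamma$ contains a connected set meeting both $t=0$ and $t=\rho$.

The map $\Gamma$ sends this set into $R$. Indeed, (3.1) shows that $g\circ\Gamma=0$ and that $\mathrm dg$ is surjective along $\Gamma$. Moreover, $\mathrm dg$ vanishes on $W_0$, where $\mathrm df$ is surjective.

The image contains a point of $O\cap Z$ and a point of the form $x(\lambda)+b+\rho\,\tilde u(\lambda)$. Since $O$, $b$ and $\tilde u-u$ are arbitrarily small, the claim follows. □

In summary, we obtain the following.

**Theorem 3.4** *Let $(L,E,U,\omega,F)$ be a local model satisfying the index condition, and assume $0\in\overline R$. Then all points of $R$ sufficiently close to $0$ lie in one connected component $R_0$ of $R$. Moreover, $Q$ has a regular zero, and $\overline{R_0}$ contains a neighborhood of $0$ in $U^L$.* ◇

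*Proof.* It suffices to treat the modified model above. Let $y_j\to0$ in $R$, and suppose $d\ge1$. By Proposition 3.3, after passing to a subsequence, there are points $z_j$ in the component of $y_j$ which converge to some $z\in\rho\Delta$. By (b), $z$ is a regular zero of $f|_W$. Let $r$ be a retraction onto $f^{-1}(0)$ at $z$ along a subspace of $W$. Let $\mathrm{pr}$ be the projection onto $D$ along $D^\omega\subseteq E_0$.

For large $j$, apply $r$ to the segment from $z_j$ to $\mathrm{pr}(z_j)$. By (3.1), the result is a path in $R$. It ends at a regular zero of $F|_D$ in $\Omega$. If $d=0$, the same holds with $D=V$, $z_j=y_j$ and $r=\mathrm{id}$.

The regular zeros of $F|_D$ in $\Omega$ are connected, so they lie in one component $R_0$ of $R$. We have shown that every sequence in $R$ converging to $0$ has a subsequence in $R_0$. Since $E$ is metrizable, this proves the first claim.

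By Lemma 2.5, $Q$ has a regular zero in $D$. The points $p+s\,u(p,s)$, $s>0$, of Lemma 2.4 form a connected subset of $R$ whose closure contains $P$. This subset accumulates at $0$ and therefore lies in $R_0$. □

## 4 Singular symplectic reduction

Throughout this section, we assume (A). Let $(H,E,U,\omega,F)$ be the local model at $m\in M_\mu$. We begin with an observation that needs no further hypothesis.

**Proposition 4.1** *If $K$ is the stabilizer of a zero of $Q$, then $\overline{Z_K}$ contains a neighborhood of $0$ in $U^H$.* ◇

*Proof.* Let $u_0$ be such a zero. For $0\neq\xi\in\mathfrak l$, the functional $\mathrm dQ^\xi_{u_0}=\omega_0(\cdot,\xi.u_0)$ is nonzero on $E^K$. Hence Lemma 2.4 applies to the local model on $E^K$. For small $p\in U^H$ and small $s\neq 0$, the zero $p+s\,u(p,s)$ has the same stabilizer as $u(p,s)$, namely $K$. □

**Theorem 4.2 (Local frontier theorem)** *Let $K\subseteq H$ be a closed subgroup such that the $\mathrm N_H(K)/K$-module $E^K$ satisfies the index condition. Then $0\in\overline{Z_K}$ if and only if $K$ is the stabilizer of a zero of $Q$. In this case, all points of $Z_K$ sufficiently close to $0$ lie in one path component of $Z_K$, and the closure of this component contains a neighborhood of $0$ in $U^H$.* ◇

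*Proof.* One implication is Proposition 4.1. Suppose $0\in\overline{Z_K}$. By (2.3), Theorem 3.4 applies to $E^K$, and the component $R_0$ of $R(K)$ contains all points of $Z_K$ near $0$. By Lemma 2.6, $(R_0)_K$ is path connected and dense in $R_0$. This proves the last sentence of the theorem.

By Theorem 3.4, $Q|_{E^K}$ has a regular zero $u_0$. Using a retraction, we may take $u_0$ to be $H$-finite, and we may choose the space $A$ of Lemma 2.4 to consist of $H$-finite vectors. The curve $s\,u(0,s)$, $s>0$, then lies in $R_0\cap R(K,D_0)$ for some $D_0$. By Lemma 2.6, $0$ lies in the closure of $Z_K\cap D$ for some $D$. Lemma 2.5, applied to the $H$-action on $D$, now yields a zero of $Q$ with stabilizer $K$. □

**Definition 4.3** A point $m\in M_\mu$ is *admissible* if the following two conditions hold.

(I) For every stabilizer $K$ of the $H$-action on $E$, the module $E^K$ satisfies the index condition.

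(F) Each $G_\mu$-conjugacy class contains only finitely many $H$-conjugacy classes of such stabilizers. ◇

Both conditions hold if $\dim E<\infty$. Condition (F) holds if $E$ has finitely many orbit types. This is so if only finitely many irreducible $H$-modules occur in $E$, as for a fiberwise action on sections of a vector bundle over a compact base. Indeed, every vector then lies in a submodule of bounded dimension. Condition (F) also holds if $G_\mu$ is compact, because $H$ has finitely many orbit types on the compact manifold $G_\mu/K$.

**Theorem 4.4 (Singular Reduction Theorem)** *Assume (A).*

*(i) Suppose that every point of $M_\mu$ is admissible or has a strong normal form. Then the connected components of the orbit type subsets form a stratification of $\check M_\mu$ by symplectic manifolds, and their preimages form a stratification of $M_\mu$.*

*(ii) This stratification is locally finite near every admissible point for which $E$ has finitely many orbit types.*

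*(iii) Suppose instead that, for every $m\in M_\mu$ and every orbit type $(K)\le(G_m)$ of $M_\mu$, the form $Q$ has a zero whose stabilizer is $G_\mu$-conjugate to $K$. Then the orbit type subsets themselves form stratifications of $M_\mu$ and $\check M_\mu$.* ◇

*Proof.* (i) The pieces are locally closed symplectic manifolds by Proposition 2.2. Let $S\ne S'$ be two pieces and let $[m]\in S\cap\overline{S'}$. In the local model at $m$, a neighborhood of $[m]$ in $S$ corresponds to $U^H$. We claim that $S\cap\overline{S'}$ contains a neighborhood of $[m]$ in $S$.

If the normal form is strong, choose $y\in Z$ with $[y]\in S'$. For $p\in U^H$ and $0<t\le1$, the point $(1-t)p+ty$ is a zero of $F=Q$ with stabilizer $H_y$. Hence $[p]\in\overline{S'}$.

If $m$ is admissible, choose $y_j\to0$ in $Z$ with $[y_j]\in S'$. By (F), after passing to a subsequence and translating by elements of $H$, all $y_j$ have the same stabilizer $K$. The path component of $Z_K$ provided by Theorem 4.2 contains almost all $y_j$ and therefore projects into $S'$. The claim follows.

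Thus $S\cap\overline{S'}$ is open and closed in $S$, and so $S\subseteq\overline{S'}$. If also $S'\cap\overline S\neq\emptyset$, then the two orbit types are subconjugate to each other and hence equal. This is impossible for distinct components of one orbit type subset. The statement for $M_\mu$ follows because the projection to $\check M_\mu$ is open.

(ii) By Theorem 4.2, each of the finitely many $H$-orbit types contributes at most one stratum near $[m]$.

(iii) By Proposition 4.1, the closure of the subset of type $(K)$ is the union of the subsets of all types $(K')\geq(K)$. □

**Remark 4.5** For a strong normal form, $F=Q$, and the hypothesis of (iii) is exactly the approximation property. Thus (iii) contains [Die19, Theorem 4.3.5 (ii)] and removes strongness from it. Part (i) dispenses with the approximation property as well. It includes the frontier condition of [SL91]. ◇

## 5 Failure of the frontier condition

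If the positive index of $Q^\xi$ is finite, then it is even. Indeed, by Lemma 2.3 it is attained on a finite-dimensional invariant symplectic subspace, on which $Q^\xi$ is a Hermitian form. The largest index excluded by Definition 3.1 is therefore $2k$, where $k=\lfloor(d-1)/2\rfloor$. We show that this index does not suffice. The construction exploits symplectically dense subspaces, cf. [Die19, Proposition 4.1.9].

**Theorem 5.1** *Let $d\ge1$, and let $C\subseteq\mathbb C$ be a closed set containing $0$. There is an open subset $M$ of a Hilbert space, invariant under a linear $T^d$-action and carrying an invariant symplectic form and a momentum map, such that (A) holds for $\mu=0$ and:*

*(i) The fixed point set is $\mathbb C$, and it lies in $M_0$.*

*(ii) At the origin, $\mathfrak n=0$, and every $Q^\xi$ with $\xi\neq0$ has positive index at least $2k$.*

*(iii) There is an invariant open and closed subset $I$ of the free part of $M_0$ with $\overline I\cap\mathbb C=C$. Every point of $C$ is the limit of a curve in $I$.*

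*For $d=1$, the set $I$ is the whole free part of $M_0$.* ◇

*Proof. Step 1: Construction.* On $\mathcal H=\ell^2(\mathbb N,\mathbb C)$, with standard basis $(e_n)_{n\geq1}$, put
$$[z,w]=\sum_n \mathrm e^{-n}\,\bar z_nw_n,\qquad\pi(z)=\sum_n\frac{z_n}{n}.$$
Let $t\in T^d$ act on $(p,c,z)\in\mathbb C\times\mathbb C^k\times\mathcal H^d$ by fixing $p$, multiplying $c$ by $(t_1\cdots t_d)^{-1}$ and multiplying $z_j$ by $t_j$. Write
$$\zeta_j=\pi(z_j),\qquad \Pi=\zeta_1\cdots\zeta_d,\qquad \Pi_j=\prod_{i\ne j}\zeta_i,\qquad M=\Big\{\sum_j|\zeta_j|^2<1\Big\}.$$

Since $d\geq2k+1$, there are $d$ vectors which positively span $\mathbb R^{2k}$. Thus there are complex linear forms $a_1,\dots,a_d$ on $\mathbb C^k$ with $\max_j\operatorname{Re}a_j(c)\ge2|c|$ for all $c$. Choose a smooth function $\chi\ge0$ on $\mathbb C$ with zero set $C$, and put $b=\chi(p)-\sum_j|\zeta_j|^2$. Note that $b>-1$ on $M$.

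The 1-form
$$\theta=\operatorname{Im}\Big(\bar p\,\mathrm dp+\bar c\cdot\mathrm dc+\sum_j[z_j,\mathrm dz_j]+\sum_j\big(a_j(c)+b\,\overline\Pi\big)\,\Pi_j\,\mathrm d\zeta_j\Big)$$
is invariant. Put $\omega=\mathrm d\theta$. Contracting $\theta$ with the generators gives the momentum map
$$J_j=[z_j,z_j]-|c|^2+\operatorname{Re}\big(a_j(c)\Pi\big)+b\,|\Pi|^2. \tag{5.1}$$

*Step 2: Non-degeneracy.* Let $(\dot p,\dot c,\dot z)$ lie in the kernel of $\omega$ at some point. The last sum in $\theta$ is pulled back from the variables $(p,c,\zeta)$. Testing against vectors in the subspace $\ker\pi$ of the $j$-th factor thus shows that $[\dot z_j,\cdot]$ is a multiple of $\pi$. Since $(\mathrm e^n/n)\notin\ell^2$, we obtain $\dot z_j=0$. The differential of the last sum vanishes on pairs of vectors without $z$-component, so $\dot p=\dot c=0$ as well.

Assumption (A) holds for every Hamiltonian linear action of a compact group on an open subset of a Fréchet space [Die19, Lemma 4.1.8 and Theorems 3.1.9, 4.2.25, A.2.4]. Claim (i) is clear. At the origin,
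$$Q^\xi=\sum_j\xi_j\,[z_j,z_j]-\Big(\sum_j\xi_j\Big)|c|^2.$$
For $\xi\ne0$, this form has infinite rank. Its positive index is infinite if some $\xi_j>0$, and it equals $2k$ otherwise. This proves (ii).

*Step 3: The set $I$.* Let $I$ be the set of points of $M_0$ with $|c|<|\Pi|$. It is invariant and open in $M_0$, and the action on it is free.

Consider a point of $\overline I$ with $\Pi\neq0$, so that $|c|\le|\Pi|$. Choose $j$ with $\operatorname{Re}a_j(\Pi c)\geq2|c||\Pi|$. Since $[z_j,z_j]>0$, equation (5.1) gives
$$0>|c||\Pi|+b\,|\Pi|^2 .$$
Hence $b<0$ and $|c|<-b\,|\Pi|<|\Pi|$. In particular, the point belongs to $I$, and $b<0$ on $I$.

A point of $\overline I$ with $\Pi=0$ has $c=0$, and hence $z=0$ by (5.1). As $b\leq0$ there, it satisfies $p\in C$. Thus $\overline I\subseteq I\cup C$.

Conversely, let $p\in C$. Let $\gamma\colon[1,\infty)\to\mathcal H$ be the piecewise linear curve with $\gamma(n)=ne_n$. Then
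$$\pi(\gamma(\tau))=1,\qquad\|\gamma(\tau)\|\le\tau+1,\qquad 0<\nu(\tau):=[\gamma(\tau),\gamma(\tau)]\le(\tau+1)^2\mathrm e^{1-\tau}.$$
Put $s=(\nu/d)^{1/(2d)}$, $c=0$ and $z_j=s\gamma$ for all $j$. Then $J_j=s^2\nu-d\,s^{2d+2}=0$ and $\|z_j\|\to0$ as $\tau\to\infty$. For large $\tau$, this is a curve in $I$ converging to $p$, which proves (iii).

If $d=1$, then $k=0$, and every zero of $J$ with $z\ne0$ has $\zeta\neq0$. So it lies in $I$. □

**Corollary 5.2** *Assumption (A) alone implies the frontier condition neither for the orbit type subsets nor for their connected components. For every $d\geq 1$, the index bound in Theorem 4.2 is optimal.* ◇

*Proof.* Take $C=\{0\}$ and $K=\{e\}$. The component containing the curve accumulates at the origin but at no other fixed point. For $d=1$, the same is true of the whole free part. □

**Remarks 5.3**

(i) Optimality refers to the statement for a given subgroup $K$. For $d\ge2$, the example violates the index condition for other subgroups, too. If $H=\mathrm U(1)$, the picture is particularly simple: the index condition fails exactly when $Q$ is semi-definite of infinite rank on some $E^K$.

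(ii) Refining the decomposition does not help. Take $d=1$ and let $C$ be a Cantor set. If a locally finite stratification refined the orbit types, then $C$ would be a locally finite union of submanifolds of $\mathbb C$, and hence countable.

(iii) The phenomenon also occurs for polynomial forms on spaces of smooth functions. On $\mathbb C\times C^\infty(S^1,\mathbb C)$, take
$$\theta=\operatorname{Im}\Big(\bar p\,\mathrm dp+\int\bar z\,\mathrm dz-\operatorname{Re}(p)\,\overline{z(1)}\,\mathrm dz(1)\Big).$$
As in Step 2, $\mathrm d\theta$ is symplectic, because evaluation at $1$ is not given by a smooth density. The momentum map for the rotation of $z$ is $\int|z|^2-\operatorname{Re}(p)\,|z(1)|^2$. The closure of its set of free zeros meets the fixed stratum in the half plane $\operatorname{Re}p\geq0$. ◇

## 6 Application: Polarized phase spaces

In this section, we verify the index condition in the presence of an invariant polarization. A subspace $\Lambda$ is called Lagrangian if $\Lambda^\omega=\Lambda$.

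**Proposition 6.1** *Let $H$ act linearly and symplectically on a Fréchet space $E$ containing an invariant Lagrangian subspace $\Lambda$. Then, for every closed subgroup $K\subseteq H$ and every $\xi\in\mathfrak l$, the form $Q^\xi|_{E^K}$ has finite rank or infinite positive index.* ◇

*Proof.* Averaging shows that $\Lambda^K$ is Lagrangian in $E^K$, so we may assume that $K$ is trivial. Suppose that the positive index of $Q^\xi$ is finite. This form vanishes on $\Lambda$ and has radical $\ker\xi$. Hence $\Lambda_0=\Lambda\cap\ker\xi$ has finite codimension in $\Lambda$. Consequently, $\Lambda$ has finite codimension in $\Lambda_0^\omega$, and $\xi.\Lambda_0^\omega$ is finite-dimensional.

Now $\xi.E\subseteq\Lambda_0^\omega$. Averaging over the closure of $\exp(\mathbb R\xi)$ shows that $\xi$ is injective on $\xi.E$. Thus $\xi.E$ is finite-dimensional. □

**Corollary 6.2** *Let a compact Lie group $G$ act on a symplectic Fréchet manifold $M$ with equivariant momentum map $J\colon M\to\mathfrak g^*$. Assume that, at every $m\in M_\mu$, the $G_\mu$-action has a slice and $\mathrm T_mM$ contains a $G_m$-invariant Lagrangian subspace. Then the connected components of the orbit type subsets stratify $\check M_\mu$.* ◇

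*Proof.* Assumption (A) follows from [Die19, Lemma 4.1.8 and Theorems 3.1.9, 4.2.25]. Condition (F) holds since $G_\mu$ is compact. The space $E$ is an invariant symplectic subspace of finite codimension in $\mathrm T_mM$. It therefore inherits the alternative of Proposition 6.1, which implies (I). Apply Theorem 4.4. □

Admissible points need not have a strong normal form.

**Example 6.3** Let $\mathrm U(1)$ act on $(z,w)\in\mathcal H^2$ with weights $1$ and $-1$. Put $\zeta=\pi(z)$ and
$$\theta=\operatorname{Im}\big([z,\mathrm dz]+[w,\mathrm dw]+|\zeta|^2\bar\zeta\,\mathrm d\zeta\big).$$
As before, $\mathrm d\theta$ is symplectic. The momentum map is $J=Q+|\zeta|^4$, where $Q=[z,z]-[w,w]$. Both indices of $Q$ are infinite, and the action is free away from the origin. So every point is admissible.

A strong normal form at the origin would give an equivariant local diffeomorphism $\psi$ with $J=Q\circ\psi$ and, after a linear change of coordinates, $\mathrm d\psi_0=\mathrm{id}$. By equivariance, $\psi$ is odd. Denote its cubic Taylor term by $\psi_3$. Comparing quartic terms at $x_n=(e_n,0)$ yields
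$$n^{-4}=\mathrm dQ_{x_n}(\psi_3(x_n))\le2\,\mathrm e^{-n}\,\|\psi_3(x_n)\|.$$
This is impossible, because $\psi_3$ is bounded on the unit sphere. ◇

## 7 Outlook

The following questions remain open.

- Condition (F) enters only in the passage to a subsequence with constant stabilizer in the proof of Theorem 4.4. We do not know whether it can be omitted for non-compact groups.
- In finite dimensions, the quotient is locally a product of a stratum and a cone. This property is not part of the notion of stratification used here, and we have not proved it. It would be interesting to know whether it holds, up to homeomorphism, when every Hessian of infinite rank has infinite positive and negative index.
- If a Hessian is semi-definite of infinite rank, Theorem 5.1 shows that information beyond the linear data is required. A strong normal form suffices, but weaker conditions on the symplectic form may suffice as well.
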